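\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pb}{\operatorname{pb}^+}
\newcommand{\core}{\operatorname{core}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\WFH}{\mathbf{WFH}(M,L\to L')}

\begin{document}
\title{A Short Proof of the Wrapped Floer Bound on\\ Poisson Bracket Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
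Ganor showed that a bar in the wrapped Floer barcode of two disjoint exact Lagrangians gives a lower bound on the Poisson bracket invariant of the quadruple formed by the Lagrangians and two levels of the radial coordinate. We give a short proof, for finite and infinite bars and with the same constants, which uses only ordinary continuation maps. The point is that adding a Hamiltonian without chords to a radial Hamiltonian lowers all actions and creates no generators. We also derive the principal application, to two fibers of a cotangent bundle, from the existence of graph selectors.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is Ganor's theorem \cite{Gan24}, which uses wrapped Floer homology to bound the Poisson bracket invariants of \cite{BEP12,EP17}, and so to detect interlinking. We recall the statements first and then describe the new proof.

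Our sign conventions are $\omega(X_H,\cdot)=-dH$ and $\{F,G\}=dF(X_G)$.

\begin{definition}[\cite{EP17}]
Let $X_0,X_1,Y_0,Y_1$ be subsets of a symplectic manifold with $X_0\cap X_1=Y_0\cap Y_1=\emptyset$. The pair $(Y_0,Y_1)$ \emph{autonomously $\kappa$-interlinks} $(X_0,X_1)$ if each complete autonomous Hamiltonian $H$ with $\Delta:=\inf_{Y_1}H-\sup_{Y_0}H>0$ has a trajectory that runs from $X_0$ to $X_1$ in time at most $\kappa/\Delta$.
\end{definition}

The basic example lives in the cotangent bundle of a closed connected Riemannian manifold $N$. Write $S^*_aN$ for the set of covectors of norm $a$, so that $S^*_0N$ is the zero section.

\begin{mainthm}[{\cite[Theorem 1]{Gan24}}]\label{thm:cotangent}
Let $x,y\in N$ be at distance $d>0$, and let $0\le a<b$. Then each of the pairs $(S^*_aN,S^*_bN)$ and $(T^*_xN,T^*_yN)$ autonomously $d(b-a)$-interlinks the other.
\end{mainthm}

For the general statement, let $(M,\omega=d\lambda)$ be a Liouville domain with boundary $\Sigma$ and contact form $\alpha=\lambda|_\Sigma$. Its completion is
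\[
\widehat M=\core(M)\sqcup\bigl((0,\infty)\times\Sigma\bigr),
\]
with $\lambda=r\alpha$ on the second piece. Setting $r=0$ on the core makes $r$ a continuous proper function. We write
\[
M_a=\{r\le a\},\qquad \partial M_a=\{r=a\},\qquad M_I=\{r\in I\}
\]
for $a\geq0$ and an interval $I$. In particular $\partial M_0=\core(M)$ and $M_{[0,b]}=M_b$.

A Lagrangian is \emph{conical} in a region if the Liouville vector field is tangent to it there. Let $L,L'\subset M$ be compact exact Lagrangians with Legendrian boundaries in $\Sigma$, conical near $\Sigma$. Fix primitives $f$ of $\lambda|_L$ and $g$ of $\lambda|_{L'}$ that vanish near $\Sigma$. Attaching conical ends gives $\widehat L,\widehat{L'}\subset\widehat M$, to which $f$ and $g$ extend by zero. We keep the standing assumptions under which the barcode is defined in \cite[Section 4.1]{Gan24}: the Lagrangians are disjoint, and all Reeb chords from $\partial L$ to $\partial L'$ are transverse. The action filtered wrapped Floer homology is then a persistence module $\WFH$, whose definition is recalled in Section~\ref{sec:floer}.

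For compact sets in $\widehat M$ with $X_0\cap X_1=Y_0\cap Y_1=\emptyset$, the \emph{Poisson bracket invariant} is
\[
\pb_{\widehat M}(X_0,X_1,Y_0,Y_1)=\inf_{(F,G)}\max_{\widehat M}\{F,G\}.
\]
The infimum runs over \emph{admissible pairs}, that is, over $F,G\in C_c^\infty(\widehat M)$ with
\[
F|_{X_0}\le0,\qquad F|_{X_1}\ge1,\qquad G|_{Y_0}\le0,\qquad G|_{Y_1}\ge1.
\]
The main theorem is the following.

\begin{mainthm}[{\cite[Theorem 2]{Gan24}}]\label{thm:main}
Suppose that $\WFH$ has a bar $(\mu,C\mu]$, where $\mu>0$ and $1<C\le\infty$; the value $C=\infty$ stands for the bar $(\mu,\infty)$.
\begin{enumerate}
\item If $0<a<b$, $b/a\le C$, and $\widehat L,\widehat{L'}$ are conical in $M_{[a,\infty)}$, then
\[
\pb_{\widehat M}\bigl(\widehat L\cap M_{[a,b]},\,\widehat{L'}\cap M_{[a,b]},\,\partial M_a,\,\partial M_b\bigr)\ge\frac1{\mu(b-a)}.
\]
\item If $C=\infty$ and $\widehat L,\widehat{L'}$ are conical outside $\core(M)$, then for all $b>0$
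\[
\pb_{\widehat M}\bigl(\widehat L\cap M_b,\,\widehat{L'}\cap M_b,\,\core(M),\,\partial M_b\bigr)\ge\frac1{\mu b}.
\]
\end{enumerate}
\end{mainthm}

\begin{remark}\label{rem:conical}
In \cite{Gan24} the hypothesis of Item 1 is printed as ``conical in $M_{[a,b]}$''. For $b\ge1$ this is the same as ours. For $b<1$ the proof there also uses conicality in $M_{[b,1]}$, when it identifies the barcode of $M_b$ with a rescaling of the barcode of $M$. We have made this explicit, because the inequality can fail without it (Example~\ref{ex:conical}).
\end{remark}

Here is the idea of the proof. Let $G\ge0$ vanish on $M_a$ and equal a constant $T$ outside $M_b$, and suppose that $G$ has no chord from $\widehat L$ to $\widehat{L'}$. Take a radial Hamiltonian $h$ that is slightly negative on $M_b$ and bends upwards at $r=b$. It sees the given bar at action about $b\mu$. The sum $h+G$ has the same chords as $h$, with all actions lowered by $T$. But $h+G$ is still negative on $M_a$, and such a Hamiltonian cannot see the bar below action $a\mu$. Hence $b\mu-T\ge a\mu$. So $G$ has a chord once $T>\mu(b-a)$, and integrating $\{F,G\}$ along that chord gives the theorem.

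\begin{remark}
The only earlier proof that we know is Ganor's. It follows the strategy that Entov and Polterovich used with Legendrian contact homology in \cite{EP22}, and recently extended to non-trivial Lagrangian cobordisms over contactizations in \cite{EP26}. Ganor deforms $\omega$ to $\omega+\tau\,dF\wedge dG$ and turns the deformation into a Lagrangian isotopy by Moser's method. He then constructs Floer maps with moving boundary conditions, proves energy and $C^0$ estimates for them, and compares them with continuation and Viterbo transfer maps through chain homotopies. None of these steps occurs here, since the symplectic form and the Lagrangians never move. Nor do we need semi-continuity of $\pb$: one argument covers both items, including the case $b/a=C$.
\end{remark}

\begin{remark}
The tools we use are classical. Finding orbits by comparing a Hamiltonian with radial ones in filtered Floer homology is the method of Biran, Polterovich and Salamon \cite{BPS03}, Ginzburg and G\"urel \cite{GG04}, and Weber \cite{Web06}. See \cite{BK20} for related capacity estimates in Liouville domains, and \cite{Rod25} for almost-existence results for chords. The comparison of action with slope goes back to Viterbo \cite{Vit99}, and appears in the wrapped setting in \cite{AM19,Gan24}; we prove the version we need. The passage from chords to Poisson brackets is the easy direction of the correspondence in \cite{BEP12}. As in \cite{EP22,Gan24}, the contradiction comes from factoring a persistence map through a level below the birth of the bar. Our contribution is to obtain that factorization directly from the Hamiltonian $h+G$.
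\end{remark}

\subsection{Structure of the Paper}
Sections~\ref{sec:pb} and~\ref{sec:pers} each record one elementary observation. Section~\ref{sec:floer} recalls wrapped Floer homology and compares action with slope. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:cot} proves Theorem~\ref{thm:cotangent} without computing any Floer homology. Section~\ref{sec:disc} comments on the hypotheses.

\section{Poisson Bracket Invariant}\label{sec:pb}

Given $\theta>1$, fix a smooth function $\chi\colon\R\to[0,1]$ with $0\le\chi'\le\theta$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

\begin{lemma}\label{lem:cutoff}
Let $0\le a<b$, let $(F,G)$ be admissible for $(X_0,X_1,\partial M_a,\partial M_b)$, and put $m=\max\{F,G\}$. There are $a<a'<b'<b$ and a smooth function $\overline G\colon\widehat M\to[0,1]$ such that
\[
\overline G=0\text{ on }M_{a'},\qquad \overline G=1\text{ on }M_{[b',\infty)},\qquad \{F,\overline G\}\le\theta m.
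\]
\end{lemma}

\begin{proof}
The function $\chi\circ G$ equals $0$ near $\partial M_a$ and $1$ near $\partial M_b$. Let $\overline G$ be its restriction to $M_{[a,b]}$, extended by these constants. The numbers $a',b'$ exist by compactness of $M_{[a,b]}$. The bracket $\{F,\overline G\}$ equals $\chi'(G)\{F,G\}$ on $M_{[a,b]}$ and vanishes elsewhere. Finally, $m\ge0$ because $F$ has compact support.
\end{proof}

\section{Persistence Modules}\label{sec:pers}

All vector spaces are over $\Z/2$. A persistence module is a family of vector spaces $V_t$, $t\in\R$, with maps $\pi_{s,t}\colon V_s\to V_t$ for $s\le t$ that compose functorially. The interval module of an interval $I$ equals $\Z/2$ on $I$, with identity maps, and is zero elsewhere. If $I$ is a bar of $V$, then by definition this module is a direct summand of $V$.

\begin{lemma}\label{lem:bar}
If $(\mu,C\mu]$ is a bar of $V$ and $\sigma<\mu<\nu<\tau<C\mu$, then $\im\pi_{\nu,\tau}\not\subset\im\pi_{\sigma,\tau}$.
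\end{lemma}

\begin{proof}
The projection of $V_\tau$ to the summand of the bar is non-zero on $\im\pi_{\nu,\tau}$ and zero on $\im\pi_{\sigma,\tau}$.
\end{proof}

\section{Wrapped Floer Homology}\label{sec:floer}

\subsection{Definitions}

Let $\mathcal S\subset(0,\infty)$ be the set of lengths of Reeb chords from $\partial L$ to $\partial L'$. Under our assumptions it meets each bounded interval in a finite set. A \emph{slope} will mean a number in $(0,\infty)\setminus\mathcal S$.

A \emph{chord} of a possibly time-dependent Hamiltonian $H$ is a trajectory $\gamma\colon[0,1]\to\widehat M$ of $X_H$ with $\gamma(0)\in\widehat L$ and $\gamma(1)\in\widehat{L'}$. Its action is
\[
\mathcal A_H(\gamma)=f(\gamma(0))-g(\gamma(1))+\int_0^1\gamma^*\lambda-\int_0^1H_t(\gamma(t))\,dt.
\]
We call $H$ \emph{linear} if its chords are non-degenerate and $H=\nu r+\mathrm{const}$ outside a compact set, for some slope $\nu$. From Floer theory we take only the basic construction \cite{AS10,Rit13,AM19}, which provides the following.

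\begin{enumerate}
\item[(F1)] The chords of a linear $H$ form a basis of a complex with homology $HW(H)$. The chords of action less than $t$ span a subcomplex, with homology $HW^t(H)$.
\item[(F2)] For linear $H\le K$, a monotone homotopy and a generic family of almost complex structures define a continuation chain map. It counts index zero solutions $u$ of Floer's continuation equation. A solution from $\gamma$ to $\gamma'$ satisfies
\[
\int|\partial_su|^2\,ds\,dt\le\mathcal A_H(\gamma)-\mathcal A_K(\gamma').
\]
The induced maps $HW^t(H)\to HW^t(K)$ are independent of the choices, are functorial, and commute with raising $t$.
\item[(F3)] The unfiltered continuation map $HW(H)\to HW(K)$ is defined, and functorial, as soon as the slope of $H$ is at most that of $K$. Hence $HW(H)$ depends only on the slope $\nu$ of $H$. We denote it by $W_\nu$, and we have maps $W_\nu\to W_\tau$ for slopes $\nu\le\tau$.
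\end{enumerate}

For $\rho>0$ put
\[
V^\rho_t=\varinjlim_{H\in\mathcal H}HW^t(H),\qquad \mathcal H=\{H\text{ linear}: H<0\text{ on }M_\rho\}.
\]
The persistence module $\WFH$ is $V^1$. In \cite{AM19,Gan24} the limit is taken over those $H\in\mathcal H$ that are affine in $r$ on all of $M_{[1,\infty)}$. This makes no difference, since they are cofinal: start with a small negative constant and bend it to a large slope within a very thin collar of $\Sigma$ in $M$.

\subsection{Action Filtration}

In this subsection $\rho>0$ is such that $\widehat L$ and $\widehat{L'}$ are conical in $M_{[\rho,\infty)}$. Then $f$ and $g$ vanish in this region. The value $\rho=1$ always qualifies.

For a slope $\nu$ and $\eps>0$, a \emph{model of type $(\rho,\nu,\eps)$} is a smooth Hamiltonian $h=h(r)$ with
\[
h=-\eps\text{ on }[0,\rho],\qquad h''>0\text{ on }(\rho,\rho+\eps),\qquad h'=\nu\text{ on }[\rho+\eps,\infty).
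\]
Writing $z_+=\max(z,0)$, we have
\begin{equation}\label{eq:model}
\nu(r-\rho-\eps)_+-\eps\ \le\ h\ \le\ \nu(r-\rho)_+-\eps.
\end{equation}
There are no chords of $h$ in $M_\rho$, as the Lagrangians are disjoint. Elsewhere $X_h$ is $h'(r)$ times the Reeb field. So the chords of $h$ correspond bijectively to the Reeb chords of length $\ell<\nu$, and each lies on the level where $h'(r)=\ell$. They are non-degenerate, because the Reeb chords are transverse and $h''>0$ on these levels. The action of such a chord is $r\ell-h(r)$. By convexity $-\eps\le h(r)\le-\eps+\ell(r-\rho)$, so
\begin{equation}\label{eq:action}
\rho\ell\ <\ \mathcal A_h\ \le\ \rho\ell+\eps(\ell+1).
\end{equation}
We call the model \emph{sharp} if all its chords have action less than $\rho\nu$. By \eqref{eq:action} this holds whenever $\eps$ is small enough in terms of $\rho$ and $\nu$. For a sharp model,
\begin{equation}\label{eq:sharp}
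HW^{\rho\nu}(h)=HW(h)=W_\nu.
\end{equation}

\begin{proposition}\label{prop:slope}
There are isomorphisms $V^\rho_{\rho\nu}\cong W_\nu$, one for each slope $\nu$, that commute with raising $\nu$. If $H$ is linear and $H<\nu(r-\rho)_+$, they identify the canonical map $HW^{\rho\nu}(H)\to V^\rho_{\rho\nu}$ with the composition
\[
HW^{\rho\nu}(H)\to HW(H)\to W_\nu.
\]
\end{proposition}

\begin{proof}
Let $\mathcal H_\nu\subset\mathcal H$ consist of the linear $H$ with $H<\nu(r-\rho)_+$. For such an $H$ the difference of the two sides is bounded below by a positive constant. By \eqref{eq:model}, every model of type $(\rho,\nu,\eps)$ with small $\eps$ therefore dominates $H$. So the sharp models are cofinal in $\mathcal H_\nu$. The two maps in the statement pass to the limit and give
\[
V^\rho_{\rho\nu}\ \xleftarrow{\ i\ }\ \varinjlim_{H\in\mathcal H_\nu}HW^{\rho\nu}(H)\ \xrightarrow{\ j\ }\ W_\nu.
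\]
By functoriality $i$ and $j$ commute with raising $\nu$, and $j$ is an isomorphism by \eqref{eq:sharp}. It remains to show that $i$ is an isomorphism.

Let $h$ be a sharp model of type $(\rho,\nu,\eps)$ and let $\nu'>\nu$ be a slope. By adding to $h$ a convex function of $r$ that vanishes until slightly beyond the last chord of $h$, we obtain a model $k\ge h$ of type $(\rho,\nu',\eps)$. The new chords come from Reeb chords of length greater than $\nu$, so they have action greater than $\rho\nu$ by \eqref{eq:action}. Thus below action $\rho\nu$ the complexes of $h$ and $k$ have the same generators, with the same actions.

Use a monotone homotopy of convex combinations of $h$ and $k$; it is stationary near each of these generators $\gamma$. By (F2), the only solution from $\gamma$ to a chord of action at least $\mathcal A_h(\gamma)$ is the constant strip at $\gamma$. As usual this strip is regular: its linearized operator has index zero, and has no kernel by the energy identity for the linearized equation. Hence the continuation map sends $\gamma$ to $\gamma$ plus chords of lower action. Being unitriangular, it induces an isomorphism
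\begin{equation}\label{eq:iso}
HW^{\rho\nu}(h)\xrightarrow{\ \cong\ }HW^{\rho\nu}(k).
\end{equation}

Finally, these pairs $(h,k)$ are cofinal in $\mathcal H_\nu\times\mathcal H$. Indeed, given $(H,K)$, take $\eps$ so small that $H\le h$ and that $K\le-\eps$ on $M_{\rho+2\eps}$. Then \eqref{eq:model} gives $K\le k$ for large $\nu'$. So $i$ is a direct limit of the isomorphisms \eqref{eq:iso}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both items are consequences of one existence statement for chords.

\begin{theorem}\label{thm:chord}
Suppose that $\WFH$ has a bar $(\mu,C\mu]$ with $\mu>0$ and $1<C\le\infty$. Let $0<a<b$ with $b/a<C$, and let $\widehat L,\widehat{L'}$ be conical in $M_{[a,\infty)}$. Let $G\ge0$ be a Hamiltonian, possibly time-dependent, that vanishes on $M_a$ and equals a constant $T>\mu(b-a)$ on $M_{[b,\infty)}$. Then $G$ has a chord.
\end{theorem}

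\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:chord}]
In Item 2 put $a=0$, so that the two items assert the same inequality. Let $(F,G)$ be an admissible pair, let $m=\max\{F,G\}$, and let $\theta>1$. Take $a',b'$ and $\overline G$ from Lemma~\ref{lem:cutoff}, and put $T=\mu(b-a)$. In both items $a'>0$, $b'/a'<C$ and $T>\mu(b'-a')$. So Theorem~\ref{thm:chord}, applied with $a'$ and $b'$, gives a chord $\gamma$ of $T\overline G$.

This chord is non-constant, since the Lagrangians are disjoint. It therefore lies in $M_{[a,b]}$, outside of which the flow is stationary. Hence $F(\gamma(0))\le0$ and $F(\gamma(1))\ge1$, and
\[
1\le F(\gamma(1))-F(\gamma(0))=T\int_0^1\{F,\overline G\}(\gamma(t))\,dt\le T\theta m.
\]
Letting $\theta\to1$ gives $m\ge1/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
We have $b\mu-T<a\mu$ and $b\mu/a<C\mu$. As $\mathcal S$ is discrete, by taking $\sigma$ and $\nu$ close to $\mu$ we find slopes $\sigma,\nu,\tau$ with
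\[
\sigma<\mu<\nu<\tau<C\mu,\qquad a\tau=b\nu,\qquad b\nu-T<a\sigma.
\]
Let $h$ be a sharp model of type $(b,\nu,\eps)$, and put
\[
K=h+G.
\]
Then $K\ge h$, and $K<0$ on $M_a$. Moreover $K=G-\eps$ on $M_b$ and $K=h+T$ on $M_{[b,\infty)}$. The flow of $K$ preserves these two regions, since it fixes $\partial M_b$ pointwise.

Suppose that $G$ has no chord. Then the chords of $K$ are exactly those of $h$, with actions lowered by $T$. So $K$ is linear, and all its chords have action less than $b\nu-T<a\sigma$. In particular $HW^{a\sigma}(K)=HW^{a\tau}(K)$. Using \eqref{eq:sharp} and $a\tau=b\nu$, we get a commutative diagram
\[
\begin{tikzcd}
W_\nu=HW^{a\tau}(h)\arrow[r] & HW^{a\tau}(K)\arrow[r] & V^a_{a\tau}\cong W_\tau\\
 & HW^{a\sigma}(K)\arrow[u,equal]\arrow[r] & V^a_{a\sigma}\cong W_\sigma\arrow[u]
\end{tikzcd}
\]
in which the isomorphisms are those of Proposition~\ref{prop:slope} for $\rho=a$. Since $h<\tau(r-a)_+$, that proposition shows that the top row is the continuation map $W_\nu\to W_\tau$. Therefore
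\[
\im(W_\nu\to W_\tau)\subset\im(W_\sigma\to W_\tau).
\]
By Proposition~\ref{prop:slope} for $\rho=1$, these two maps are persistence maps of $\WFH$. This contradicts Lemma~\ref{lem:bar}.
\end{proof}

\section{Cotangent Bundles and the Proof of Theorem \ref{thm:cotangent}}\label{sec:cot}

Now let $\widehat M=T^*N$, with $\lambda=p\,dq$ and $r=|p|$. Theorem~\ref{thm:cotangent} rests on the following bound.

\begin{theorem}[{\cite[Theorem 6.1]{Gan24}}]\label{thm:cotpb}
If $x,y\in N$ are at distance $d>0$ and $0\le a<b$, then
\[
\pb_{T^*N}\bigl(T^*_xN\cap M_{[a,b]},\,T^*_yN\cap M_{[a,b]},\,S^*_aN,\,S^*_bN\bigr)\ge\frac1{d(b-a)}.
\]
\end{theorem}

Ganor deduces this from Theorem~\ref{thm:main} and a filtered isomorphism between wrapped Floer homology and the Morse homology of the path space. We use instead a classical consequence of the theory of generating functions, due to Sikorav, Chaperon and Oh. See \cite[Theorem 2.1 and its proof]{PPS03} or \cite[Theorem 1.2]{AOS18}.

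\begin{theorem}[Graph selector]\label{thm:selector}
Let $\Gamma\subset T^*N$ be Hamiltonian isotopic to the zero section, and let $w\colon\Gamma\to\R$ be a primitive of $\lambda|_\Gamma$. There is a Lipschitz function $u\colon N\to\R$ such that $du(q)\in\Gamma$ for almost every $q$, and $u(q)\in w(\Gamma\cap T_q^*N)$ for every $q$.\qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cotpb}]
Let $(F,G)$ be admissible, and take $m,\theta,\chi,a',b',\overline G$ as in Section~\ref{sec:pb}. Choose a smooth $\psi\colon N\to\R$ equal to $0$ near $x$ and to $1$ near $y$. Choose a smooth $\beta(r)$ supported in $(a,b)$ and equal to $1$ near $[a',b']$. The function
\[
\overline F=\beta(r)\,\chi(F)+(1-\beta(r))\,\psi(q)
\]
equals $0$ near $T^*_xN$ and $1$ near $T^*_yN$, and $\{\overline F,\overline G\}\le\theta^2m$. Its flow is complete, since $\overline F=\psi(q)$ outside a compact set.

It suffices to show that every $T>0$ with $T\theta^2m<1$ satisfies $T\le d(b-a)$, and then to let $\theta\to1$. Given such a $T$, let $\phi^t$ be the flow of $H=-T\overline F$. The derivative of $\overline G$ along this flow is $T\{\overline F,\overline G\}<1$. Hence
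\[
\phi^1(M_{a'})\subset\{\overline G<1\}\subset M_b.
\]
Smoothing the function $c\operatorname{dist}(x,\cdot)$, where $a<c<a'$, gives $v\in C^\infty(N)$ with $|dv|\le a'$ and $v(y)-v(x)\ge ad$. Then $\Gamma=\phi^1(\operatorname{graph}dv)$ lies in $M_b$, and a primitive of $\lambda|_\Gamma$ is given by
\[
w\bigl(\phi^1(dv(q))\bigr)=v(q)+\int_0^1\bigl(\lambda(X_H)-H\bigr)\bigl(\phi^t(dv(q))\bigr)\,dt.
\]
The flow fixes both fibers pointwise. So $\Gamma$ has just one point over $x$, where $w=v(x)$, and just one point over $y$, where $w=v(y)+T$. The function $u$ of Theorem~\ref{thm:selector} has $|du|\le b$ almost everywhere, so it is $b$-Lipschitz. Consequently
\[
ad+T\le v(y)+T-v(x)=u(y)-u(x)\le bd.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cotangent}]
As in \cite{Gan24}, we use two general facts from \cite{EP17}. First, if $\pb(X_0,X_1,Y_0,Y_1)\ge1/\kappa$, then $(Y_0,Y_1)$ autonomously $\kappa$-interlinks $(X_0,X_1)$ \cite[Theorem 1.11]{EP17}. With Theorem~\ref{thm:cotpb} this gives one direction. Second, $\pb(X_0,X_1,Y_0,Y_1)=\pb(Y_1,Y_0,X_0,X_1)$. Hence
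\[
\pb(S^*_aN,S^*_bN,X_0,X_1)=\pb(X_1,X_0,S^*_aN,S^*_bN),
\]
and Theorem~\ref{thm:cotpb} with $x$ and $y$ exchanged gives the other direction. In both cases interlinking persists when the compact pieces of the fibers are enlarged to the whole fibers.
\end{proof}

\section{Discussion}\label{sec:disc}

We first justify Remark~\ref{rem:conical}: for $b<1$, conicality in $M_{[a,b]}$ alone is not enough.

\begin{example}\label{ex:conical}
Let $M=\{|p|\le1\}\subset T^*(\R/\Z)$ and $0<\mu<\frac12$. Choose a smooth odd function $u\colon[-1,1]\to(-\frac12,\frac12)$ that vanishes on $[-\frac12,\frac12]$ and equals $\mu-\frac12$ near $1$. The Lagrangians
\[
L=\{q=0\},\qquad L'=\{q=\tfrac12+u(p)\}
\]
are disjoint. Since $pu'(p)$ is odd, $\lambda|_{L'}=pu'(p)\,dp$ has a primitive that vanishes near both ends. Each boundary circle carries one Reeb chord of each length $\mu,\mu+1,\mu+2,\dots$, and no two of all these chords are homotopic as paths from $L$ to $L'$. So the differential of every model with $\rho=1$ vanishes, and $(\mu,\infty)$ is a bar. For $[a,b]=[\frac14,\frac13]$ both Lagrangians are conical in $M_{[a,b]}$. However, the quadruple in Item 1 does not depend on $\mu$, and its invariant is finite. The bound $1/(\mu(b-a))$ therefore fails for small $\mu$.
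\end{example}

Theorem~\ref{thm:chord} gives somewhat more than was needed, since its chord has time-length exactly one and its Hamiltonian may depend on time. This does not settle the question of non-autonomous interlinking raised in \cite{EP22,Gan24}. That question concerns Hamiltonians that need not be constant on $\partial M_a$ and $\partial M_b$, and composing a time-dependent Hamiltonian with the cutoff $\chi$ changes its trajectories.

\end{document}
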